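# Classical analogs of entanglement measures for non-Gaussian eigenstates of integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical analogs of the generalized purities, the Bastiaans-Tsallis and Rényi entropies, and the logarithmic negativity are known for Gaussian states, where the covariance matrix determines them. We construct analogs for the highly excited, non-Gaussian eigenstates of integrable systems, including anharmonic ones. Under geometric conditions on the invariant torus, we prove that they reproduce the quantum entropies as $\hbar\to0$, additive constant included. For a subsystem smaller than its complement, the entanglement spectrum is the decreasing rearrangement of the classical marginal density. For equal halves this rule fails, and the spectrum is that of a weighted graph built from the torus. For the mixed state of two groups of particles we obtain the logarithmic negativity in three regimes, two of them with the additive constant. We verify the conditions for nonlinear chains such as the confined Toda chain, for harmonic lattices, and for two weakly coupled oscillators.

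## I. Introduction

Purities, entropies, and the logarithmic negativity are standard measures of mixedness and entanglement, and it is natural to ask how much of them classical mechanics can compute. Díaz, Gonzalez, Hernández, and Vergara [1], extending Ref. [2], defined classical analogs of these quantities from the covariance matrix of an invariant torus. Their analogs agree with the quantum values for Gaussian states, such as the ground state of a quadratic Hamiltonian. They left non-Gaussian states open and suggested the Wigner function as a possible route.

Classical marginal distributions have been compared with entanglement in time-dependent problems [3]. For eigenstates, the closest work we know is that of Duan, Kovner, and Skokov [4]. They treated two weakly coupled oscillators with very different frequencies by an approximate WKB calculation. They matched the entanglement entropy to the entropy of the classical marginal by choosing a phase-space cell of area $\pi\hbar$, and they suggested that the correspondence is general. Related semiclassical results concern spatial bipartitions of free particles [5], particular Lagrangian states in Kähler quantization [6], and the entropy of incoherent mixtures of coherent states [7]. We know of no general theorem giving the entanglement spectrum of an excited eigenstate in terms of its torus.

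Here we prove such theorems. They require neither a quadratic Hamiltonian nor weak coupling, and they contain no adjustable cell size. The special role of equal halves and the three regimes of the negativity parallel known features of random states [8,9], although no randomness is involved here.

Section II specifies the states and treats a single WKB branch. Section III introduces the quantum measures and proves the estimates that control them. Section IV defines the classical analogs and proves the main theorems. Section V verifies the hypotheses in three families of systems, and Sec. VI states what remains open.

## II. Preliminaries

Consider an integrable system on $\mathbb R^{2N}$ with real-analytic action-angle variables $(\varphi,I)$ near a regular torus $\Lambda$. The average over the angles is $\langle\cdot\rangle_{\rm cl}$, and "almost every" refers to this average. We let $\hbar\to0$ along a sequence of Bohr-Sommerfeld tori whose actions $I_\hbar$ converge to those of $\Lambda$. We write $h=2\pi\hbar$ and denote Schatten norms by $\|\cdot\|_\alpha$. Constants $C,c>0$ do not depend on $\hbar$.

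Maslov's canonical operator $\mathcal K$ maps smooth functions $u(\varphi)$ linearly to wave functions. We use two of its properties [10]. The first is

$$\|\mathcal Ku\|^2\to\langle|u|^2\rangle_{\rm cl}.\tag{1}$$

For the second, recall that every point of $\Lambda$ has a chart with coordinates $\xi$, where each $\xi_a$ is either $q_a$ or $p_a$. If $u$ is supported in a small such chart, then in the $\xi$ representation, up to a constant phase,

$$\mathcal Ku=(2\pi)^{-N/2}\,u\left|\det\frac{\partial\varphi}{\partial\xi}\right|^{1/2}e^{i\Phi(\xi,I_\hbar)/\hbar}+O(\hbar).\tag{2}$$

Here $\Phi$ generates the torus, and the error is measured in $L^2$. We call the leading term a *branch*.

A *torus state* is a family of unit vectors $\psi$ such that

$$\psi=\mathcal K1+O(\hbar),\qquad \langle\psi|W^k|\psi\rangle\le C_k\ \text{ for all }k,\tag{3}$$

where $W=1+\frac12\sum_a(\hat q_a^2+\hat p_a^2)$. This is all we assume about the quantum state.

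The definition describes excited eigenstates. Suppose that the constants of motion of a confined system are quantized by commuting operators with vanishing subprincipal symbols, and that $\Lambda$ is a whole level set. Then the joint eigenstates whose eigenvalues tend to that level satisfy the first condition, up to a phase [11]. The second condition expresses confinement. In particular, the Fock states of a stable quadratic Hamiltonian with $\hbar(m_a+\frac12)\to I_a>0$ are torus states.

The representations in (2) differ by products of one-particle Fourier transforms, which preserve entanglement and map coherent states to coherent states. We may therefore call the coordinates of any given chart $q$. By analyticity, coordinates valid at one point are valid outside a closed null set, the caustic.

Now divide the system into a subsystem $A$ with $n\le N/2$ degrees of freedom and its complement $B$. The projections of $\Lambda$ to their phase spaces are $z_A(\varphi)$ and $z_B(\varphi)$. In a chart $q=(x,y)$ they read $z_A=(x,\partial_x\Phi)$ and $z_B=(y,\partial_y\Phi)$. Thus $dz_A$ is onto exactly when $dz_B$ is injective, and both mean that $\partial_x\partial_y\Phi$ has rank $n$. We call such points *regular* and assume:

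**(R)** At least one point of $\Lambda$ is regular.

By analyticity, almost every point is then regular. Hence, for bounded $v(\varphi)$, we can define an integrable density and an operator,

$$f_v(z)=\langle v\,\delta(z-z_A)\rangle_{\rm cl},\qquad \varrho[v]=\int f_v(z)\,|z\rangle\langle z|\,dz,\tag{4}$$

where $|z\rangle$ are the standard coherent states of $A$. The *classical marginal* is $f=f_1$.

We regard a wave function as the kernel of an operator $T$ from the Hilbert space of $B$ to that of $A$, so that its reduced state is $TT^\dagger$. Let $W_A$ be the operator $W$ for $A$ alone, and let $\Pi_R$ project on $W_A\le R$. For $R\geq 1$, the reduced state $\rho_A$ of a torus state satisfies

$$\operatorname{rank}\Pi_R\le C(R/h)^n,\qquad \operatorname{Tr}\rho_A(1-\Pi_R)\le C_kR^{-k}.\tag{5}$$

We also use the following consequence of the Cauchy-Schwarz inequality, for $X\ge0$ and a projector $P$:

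$$\|X-PXP\|_1\le2\sqrt{\operatorname{Tr}X\,\operatorname{Tr}X(1-P)}.\tag{6}$$

### Example: A single WKB branch

Let $T$ have kernel $a(x,y)e^{i\Phi/\hbar}$. Suppose that $a$ is supported in a box on which $\partial_x\partial_y\Phi$ stays within $\delta/2$ of a fixed matrix whose $n$ singular values are at least $\delta$.

The kernel of $TT^\dagger$ is an integral over $y$ with phase $\Phi(x,y)-\Phi(x',y)$. The $y$ gradient of this phase has modulus at least $\delta|x-x'|/2$, and its higher $y$ derivatives are $O(|x-x'|)$. Integrating by parts $n+1$ times and applying Schur's test, as in Ref. [12], gives

$$|TT^\dagger(x,x')|\le C\left(1+\frac{|x-x'|}{\hbar}\right)^{-n-1},\qquad \|T\|_\infty\le Ch^{n/2}.\tag{7}$$

The constants grow at most polynomially in $1/\delta$ and in the $C^{n+1}$ norm of $a$.

If this kernel is the branch of $\mathcal Ku$, then

$$\|TT^\dagger-\varrho[|u|^2]\|_1\to0.\tag{8}$$

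To see this, note that

$$TT^\dagger\!\left(x+\tfrac{\hbar s}2,x-\tfrac{\hbar s}2\right)\to\int|a(x,y)|^2e^{is\cdot\partial_x\Phi}\,dy$$

pointwise, and hence in $L^2(dx\,ds)$ by (7). Taking the Fourier transform in $s$ shows that the Wigner function of $TT^\dagger$ tends to $f_{|u|^2}$ in $L^2$. The Wigner function of $\varrho[|u|^2]$ is a Gaussian smoothing of $f_{|u|^2}$ and has the same limit.

The difference $D$ of the two operators therefore satisfies $\|D\|_2=o(h^{n/2})$. Both operators have a bounded expectation of $W_A$, so (6) gives

$$\|D\|_1\le C(R/h)^{n/2}\|D\|_2+CR^{-1/2}.$$

Letting $\hbar\to0$ and then $R\to\infty$ proves (8).

## III. Quantum purities, entropies, and logarithmic negativity

### A. Purities and entropies

The generalized purities, Bastiaans-Tsallis entropies, and Rényi entropies are

$$\mu_\alpha=\operatorname{Tr}\rho_A^\alpha,\qquad S_\alpha=\frac{1-\mu_\alpha}{\alpha-1},\qquad H_\alpha=\frac{\ln\mu_\alpha}{1-\alpha},$$

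and the von Neumann entropy is $S=-\operatorname{Tr}\rho_A\ln\rho_A$.

For a positive operator $X$ on $A$ with eigenvalues $x_1\ge x_2\ge\cdots$, define the *rescaled spectrum*

$$\lambda_X(s)=h^{-n}x_j\quad\text{for }(j-1)h^n<s\le jh^n,$$

and put $\lambda_\hbar=\lambda_{\rho_A}$. Then

$$\mu_\alpha=h^{n(\alpha-1)}\int\lambda_\hbar^\alpha\,ds,\qquad S=-\int\lambda_\hbar\ln(h^n\lambda_\hbar)\,ds.$$

The Lidskii-Mirsky inequality [13] states that

$$\|\lambda_X-\lambda_Y\|_{L^1}\le\|X-Y\|_1.\tag{9}$$

Convergence in $L^1$ alone would not fix the constant in the entropy, since a small weight can contribute that weight times $\ln(1/h)$. To exclude this, let $\alpha_*$ be the supremum of the $\alpha\ge1$ for which $\mu_\alpha=O(h^{n(\alpha-1)})$.

**Lemma 1.** *Condition (R) implies $\alpha_*>1$.*

*Proof.* We must show that $\|T\|_{2\alpha}\le Ch^{n(\alpha-1)/(2\alpha)}$ for some $\alpha>1$. For $\alpha$ near 1, the $O(\hbar)$ errors in (2) and (3) obey this bound, because $\|\cdot\|_{2\alpha}\le\|\cdot\|_2$. By a partition of unity it suffices to treat one branch, which may contain nonregular points.

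In its chart, some $n\times n$ minor $\Delta$ of $\partial_x\partial_y\Phi$ is a nonzero analytic function. At each point, some directional derivative of $\Delta$ of finite order is nonzero, and this persists at nearby points and actions. A function on an interval with $|g^{(k)}|\ge1$ satisfies $|\{|g|\le t\}|\le C_kt^{1/k}$ [14]. By Fubini's theorem and compactness, the set $\{|\Delta|\le t\}$ meets the support of the branch in measure at most $Ct^c$, uniformly in $\hbar$.

Use a smooth dyadic partition to write $T=\sum_{l\ge0}T_l$, with $|\Delta|$ of order $2^{-l}$ on the support of $T_l$. Then $\|T_l\|_2\le C2^{-cl/2}$.

On this support, the singular values of $\partial_x\partial_y\Phi$ are at least a constant times $2^{-l}$. Cutting it smoothly into $O(2^{Nl})$ boxes and applying (7) gives $\|T_l\|_\infty\le C2^{Ml}h^{n/2}$ for a fixed $M$. Hence

$$\|T_l\|_{2\alpha}\le\|T_l\|_2^{1/\alpha}\|T_l\|_\infty^{1-1/\alpha}\le C\,2^{l[M(\alpha-1)-c/2]/\alpha}\,h^{n(\alpha-1)/(2\alpha)}.$$

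The sum over $l$ converges when $\alpha-1<c/(2M)$. ∎

**Lemma 2.** *Assume (R), and let $\lambda_\hbar\to\lambda$ in $L^1$. Then $\int\lambda_\hbar^\alpha\to\int\lambda^\alpha$ for $0<\alpha<\alpha_*$, and $\int\lambda_\hbar\ln\lambda_\hbar\to\int\lambda\ln\lambda$. All these limits are finite.*

*Proof.* For $1<\alpha<\alpha_*$, interpolate between the $L^1$ convergence and the uniform bound in $L^{\alpha'}$, where $\alpha<\alpha'<\alpha_*$.

For $\alpha<1$, Eq. (5) and monotonicity give $\lambda_\hbar(s)\le C_ks^{-k}$ for $s\ge1$. This controls large $s$, and Hölder's inequality gives convergence on bounded intervals.

Finally, $|t\ln t|\le C(t^{1/2}+t^\alpha)$ for any $\alpha>1$. The last statement therefore follows from Lemma 1 and generalized dominated convergence. ∎

### B. Logarithmic negativity

Divide the particles into groups 1, 2, and 3, of sizes $n_1,n_2,n_3$, and trace out group 3. The logarithmic negativity is $E_{\mathcal N}=\log_2\|\rho_{12}^\Gamma\|_1$, where $\Gamma$ is transposition on group 1 [15].

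Partial transposition is unbounded in trace norm, so we need two further estimates. Let $\|\chi\|_*$ be the sum of the Schmidt coefficients of a vector $\chi$ between group 1 and the rest. Let $d=n_1+n_2$, and let $\Pi^{(l)}$ project on $2^l\le W_{12}<2^{l+1}$.

**Lemma 3.** *For any vectors $\chi,\chi'$,*

$$\|(\operatorname{Tr}_3|\chi\rangle\langle\chi'|)^\Gamma\|_1\le\|\chi\|_*\|\chi'\|_*.\tag{10}$$

*For Hermitian $X$ on groups 1 and 2, $\alpha>2$, and $\theta=(\alpha-2)/(2\alpha-2)$,*

$$\|X^\Gamma\|_1\le Ch^{-d/2}\,\|X\|_\alpha^{1-\theta}\sum_{l\ge0}2^{dl}\|\Pi^{(l)}X\|_1^\theta.\tag{11}$$

*Proof.* Insert the two Schmidt decompositions in (10). Each term is a product of two Schmidt coefficients and an operator $(|e\rangle\langle e'|)^{\intercal}\otimes\operatorname{Tr}_3|g\rangle\langle g'|$ built from unit vectors. That operator has trace norm at most 1.

For (11), start from

$$\|X^\Gamma\|_1\le\|W_{12}^{-d}\|_2\,\|W_{12}^dX^\Gamma\|_2,\qquad \|W_{12}^{-d}\|_2\le Ch^{-d/2}.$$

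In the Fock basis, $(X^\Gamma)_{ab,a'b'}=X_{a'b,ab'}$, and the eigenvalues of $W_{12}$ obey $W_{ab}\le W_{a'b}+W_{ab'}$. Since $X$ is Hermitian, it follows that $\|W_{12}^dX^\Gamma\|_2\le C\|W_{12}^dX\|_2$. Now sum over $l$, applying

$$\|Y\|_2\le\|Y\|_1^\theta\|Y\|_\alpha^{1-\theta}\tag{12}$$

to $Y=\Pi^{(l)}X$. ∎

We will use that $(1-\theta)(1-1/\alpha)=1/2$.

## IV. Classical analogs

In the next two subsections we build a *classical spectrum* $\lambda^{\rm cl}(s)$ from the torus alone. The classical analogs are then

$$\mu_\alpha^{\rm cl}=h^{n(\alpha-1)}\int(\lambda^{\rm cl})^\alpha\,ds,\qquad S^{\rm cl}=-\int\lambda^{\rm cl}\ln(h^n\lambda^{\rm cl})\,ds,\tag{13}$$

with $S_\alpha^{\rm cl}$ and $H_\alpha^{\rm cl}$ obtained from $\mu_\alpha^{\rm cl}$ as in the quantum case. Planck's constant enters only as the unit of phase-space volume.

By Lemma 2, the convergence $\lambda_\hbar\to\lambda^{\rm cl}$ in $L^1$ implies, for $0<\alpha<\alpha_*$ and $\alpha\neq1$,

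$$\frac{\mu_\alpha}{\mu_\alpha^{\rm cl}}\to1,\qquad S_\alpha-S_\alpha^{\rm cl}=o(\mu_\alpha^{\rm cl}),\qquad H_\alpha-H_\alpha^{\rm cl}\to0,\qquad S-S^{\rm cl}\to0.\tag{14}$$

### A. Purities and entropies for unequal subsystems

The relevant condition is that the complement determines the point on the torus:

**(D)** For almost every point of $\Lambda$, no other point of $\Lambda$ has the same $z_B$.

It implies (R), because a map of constant rank less than $N$ has fibers of positive dimension. Under (D), we define $\lambda^{\rm cl}$ as the decreasing rearrangement of the marginal $f$. Then (13) becomes

$$\mu_\alpha^{\rm cl}=h^{n(\alpha-1)}\int f^\alpha\,dz,\qquad S^{\rm cl}=-\int f\ln(h^nf)\,dz.\tag{15}$$

**Theorem 1.** *For a torus state satisfying (D), $\|\rho_A-\varrho[1]\|_1\to0$ and $\lambda_\hbar\to\lambda^{\rm cl}$ in $L^1$. Consequently, the analogs (15) satisfy (14).*

*Proof.* We first show that, for all smooth $v,v'$,

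$$\big\|\operatorname{Tr}_B|\mathcal Kv\rangle\langle\mathcal Kv'|-\varrho[v\overline{v'}]\big\|_1\to0.\tag{16}$$

By polarization we may take $v'=v$.

Choose a compact set of nearly full measure consisting of regular, noncaustic points at which (D) holds. The map $z_B$ is injective on this set and an immersion at each of its points, so it is injective on a neighborhood. In that neighborhood choose finitely many smooth functions $0\le u_j\le1$ with small disjoint supports. Given $\varepsilon>0$, we can arrange that $u=\sum_ju_j$ satisfies $\langle(1-u)^2\rangle_{\rm cl}<\varepsilon^2$.

Let $T_j$ be the branch of $\mathcal K(u_jv)$. For $i\ne j$, the compact sets $z_B(\operatorname{supp}u_i)$ and $z_B(\operatorname{supp}u_j)$ are disjoint, and they stay apart for nearby actions. The $y$ integral in $T_iT_j^\dagger$ thus has no stationary point. Its kernel is compactly supported and is $O(\hbar^\infty)$ with all derivatives, so its trace norm tends to zero.

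The diagonal terms are given by (8). This proves (16) with $uv$ in place of $v$. By (1), removing $u$ changes both operators by $O(\varepsilon)+o(1)$ in trace norm, and (16) follows. The case $v=1$ is the first assertion.

To find the spectrum, divide the phase space of $A$ into a grid of half-open cubes $Q=Q^q\times Q^p$ of side $\ell$. Let $P_Q$ project on the span of the functions

$$\mathbf 1_{Q^q}(x)\,e^{ip\cdot x/\hbar},\qquad p\in(h/\ell)\mathbb Z^n\cap Q^p.$$

These projectors are mutually orthogonal, and $h^n\operatorname{Tr}P_Q\to|Q|$. If $z$ is interior to $Q$, the Gaussian $|z\rangle$ concentrates in $Q^q$ and its Fourier coefficients concentrate in $Q^p$. Hence $\langle z|P_Q|z\rangle\to1$.

The operator $X_Q=h^{-n}\int_Q|z\rangle\langle z|\,dz$ satisfies $0\le X_Q\le1$ and $h^n\operatorname{Tr}X_Q=|Q|$. By the last limit, $h^n\operatorname{Tr}X_QP_Q\to|Q|$. Using (6) and $P_Q-P_QX_QP_Q\ge0$, we obtain $h^n\|X_Q-P_Q\|_1\to0$.

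Thus, for any finite step function $g=\sum g_Q\mathbf 1_Q\ge0$,

$$\limsup_{\hbar\to0}\|\rho_A-\sigma_g\|_1\le\|f-g\|_{L^1},\qquad \sigma_g=h^n\sum_Qg_QP_Q.\tag{17}$$

The rescaled spectrum of $\sigma_g$ converges to the rearrangement of $g$, and rearrangement does not increase $L^1$ distances. Applying (9) and letting $g\to f$ completes the proof. ∎

The theorem also measures the error of the covariance-matrix analogs. Evaluated with the true actions, the Gaussian entropy formula gives, up to $o(1)$, the expression (15) for the Gaussian density with the mean and covariance of $f$. It exceeds $S$ by the relative entropy of $f$ with respect to that Gaussian. This excess is strictly positive, because $f$ has compact support.

### B. Purities and entropies for equal halves

For $n=N/2$, condition (D) always fails. The map $z_B:\Lambda\to\mathbb R^N$ has degree zero, so its regular values have an even number of preimages. Different branches then interfere even after $B$ is traced out.

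Assume (R). Since $\Lambda$ is Lagrangian, the symplectic forms of $A$ and $B$ satisfy

$$z_A^*\omega_A=-z_B^*\omega_B.\tag{18}$$

The two projections therefore have the same Jacobian up to sign, and we set

$$w(\varphi)=(2\pi)^{-N}\left|\det\frac{\partial z_A}{\partial\varphi}\right|^{-1}.$$

Define a bipartite graph whose vertices are the points of the two phase spaces. Each regular point $\varphi$ is an edge from $z_A(\varphi)$ to $z_B(\varphi)$, with amplitude $\sqrt{w(\varphi)}$. We assume:

**(T)** Almost no edge lies on a cycle.

Let $0\le u\le1$ be a measurable cutoff that vanishes where $w$ is large, and let $\mathcal A_u$ be the adjacency operator with amplitudes $u\sqrt w$. Its nonzero edges lie in a compact set of regular points, so the degrees are bounded and $\mathcal A_u$ is a bounded operator.

Integrate the spectral measure of $\mathcal A_u^2$ at the vertex $z$ over the phase space of $A$. Let $\lambda_u^{\rm cl}$ be the nonincreasing function whose positive values have this distribution. Equivalently,

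$$\int(\lambda_u^{\rm cl})^k\,ds=\int\mathcal A_u^{2k}(z,z)\,dz,\qquad k=1,2,\dots\tag{19}$$

The integrand on the right is a finite sum over closed walks. We write $\lambda_t^{\rm cl}$ for the case $u=\mathbf 1_{w\le t}$.

**Theorem 2.** *Let $n=N/2$, and assume (R) and (T). The limit $\lambda^{\rm cl}=\lim_{t\to\infty}\lambda_t^{\rm cl}$ exists in $L^1$, and*

$$\|\lambda^{\rm cl}-\lambda_t^{\rm cl}\|_{L^1}\le2\langle\mathbf 1_{w>t}\rangle_{\rm cl}^{1/2}.\tag{20}$$

*For a torus state, $\lambda_\hbar\to\lambda^{\rm cl}$ in $L^1$, and (14) holds.*

The proof combines the idea of the local Weyl law for Fourier integral operators [16] with the counting of closed walks on trees [17].

*Proof.* Take $u=\sum_ju_j$, where the smooth functions $0\le u_j\le1$ have small disjoint supports in the regular, noncaustic set. Let $T_j$ be the branches, and put $F_j=h^{-n/2}T_j$.

Each $F_j$ is a uniformly bounded Fourier integral operator that quantizes the local canonical map $z_A\circ z_B^{-1}$. We use three standard facts [18]:

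1. Products of such operators quantize the composed maps.
2. The products $F_jF_j^\dagger$ and $F_j^\dagger F_j$ are pseudodifferential operators. Their principal symbol is $u_j^2w$, by the calculation leading to (8).
3. A pseudodifferential operator can be moved through $F_j$, to leading order, by transporting its symbol (Egorov's theorem).

The $k$th moment of the rescaled spectrum of $\sum_{i,j}T_iT_j^\dagger$ is

$$h^n\sum_{j_1,\dots,j_{2k}}\operatorname{Tr}\big(F_{j_1}F_{j_2}^\dagger\cdots F_{j_{2k-1}}F_{j_{2k}}^\dagger\big).$$

A word $j_1\cdots j_{2k}$ prescribes at most one walk from each vertex. Two consecutive steps use the same edge exactly when their labels agree.

Suppose that the word can be erased by repeatedly deleting equal adjacent labels. By facts 2 and 3, the product is pseudodifferential, and its principal symbol is the product of the amplitudes along the walk. Its contribution tends to the integral of that symbol. The constant phases of the branches cancel in pairs.

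Suppose instead that the word cannot be erased, and call the product $X$. A fixed point of the composed map starts a closed walk that contains a cycle. By (T), these points form a null set. In the identity $h^n\operatorname{Tr}X=\int\langle z|X|z\rangle\,dz$, the integrand is bounded and contributes negligibly outside a compact set. It tends to zero at every point that is not fixed, so the contribution vanishes.

By (T), these two cases show that the moments converge to (19). For uniformly bounded nonincreasing functions, this implies convergence in $L^1$. Indeed, polynomial approximation gives convergence of the distribution functions, hence convergence almost everywhere, and Scheffé's lemma applies because the first moments converge.

Equations (1) and (9) now give

$$\limsup_{\hbar\to0}\|\lambda_\hbar-\lambda_u^{\rm cl}\|_{L^1}\le2\langle(1-u)^2\rangle_{\rm cl}^{1/2}.$$

Let $u\to\mathbf 1_{w\le t}$ almost everywhere, with supports in $\{w<2t\}$. The moments (19) converge by dominated convergence, so the same inequality holds for $\lambda_t^{\rm cl}$. Its right side tends to zero as $t\to\infty$. Hence $\lambda_t^{\rm cl}$ is Cauchy, its limit is that of $\lambda_\hbar$, and (20) holds. ∎

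### C. Logarithmic negativity

For a pure state, $E_{\mathcal N}=H_{1/2}/\ln2$, which Theorems 1 and 2 cover. For a mixed state the answer depends on whether one of the three groups contains more than half of the system.

When group 2 does, let $f(z_1,z_3)$ be the classical marginal of groups 1 and 3, and define

$$E_{\mathcal N}^{\rm cl}=\log_2\left[h^{-n_1}\int dz_3\left(\int dz_1\sqrt{f(z_1,z_3)}\right)^2\right].\tag{21}$$

This is Arimoto's conditional entropy of order $1/2$ [19] of group 1, given the discarded group.

**Theorem 3.** *Let $\psi$ be a torus state.*

*(a) If (D) holds for $A=1\cup3$, then $E_{\mathcal N}-E_{\mathcal N}^{\rm cl}\to0$.*

*(b) If (D) and $\alpha_*>2$ hold for $A=1\cup2$, then $E_{\mathcal N}\to0$.*

*(c) Suppose that (D) and $\alpha_*>2$ hold for $A=3$. Suppose also that the map*

$$(\varphi,\varphi')\mapsto\big(z_1(\varphi'),\,z_2(\varphi),\,z_3(\varphi)-z_3(\varphi')\big)\tag{22}$$

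*has nonzero Jacobian at some pair of regular points with $z_3(\varphi)=z_3(\varphi')$. Then*

$$E_{\mathcal N}=\frac{n_1+n_2-n_3}{2}\log_2\frac1h+O(1).$$

*Proof.* (a) Isometries on group 2 preserve $E_{\mathcal N}$, so we may replace $\psi$ by the purification with kernel $\sqrt{\rho_A}$. Choose a step function $g\ge0$, supported in a fixed box, with $\|f-g\|_{L^1}<\varepsilon<1$. Let $\chi$ have kernel $\sqrt{\sigma_g}$. The Powers-Størmer inequality $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ [20] and (17) give $\limsup\|\psi-\chi\|^2\le\varepsilon$.

The plane waves defining $P_Q$ factorize between groups 1 and 3. Thus

$$\chi=\sum_{a,c}\sqrt{p_{ac}}\,|a\rangle_1|ac\rangle_2|c\rangle_3,$$

where $p_{ac}$ are the eigenvalues of $\sigma_g$. Tracing out group 3 leaves a sum of pure states with orthogonal supports in group 2. Therefore

$$h^{n_1}\|(\operatorname{Tr}_3|\chi\rangle\langle\chi|)^\Gamma\|_1=h^{n_1}\sum_c\Big(\sum_a\sqrt{p_{ac}}\Big)^2\to\int dz_3\Big(\int dz_1\sqrt g\Big)^2.\tag{23}$$

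A vector of Schmidt rank $r$ satisfies $\|\cdot\|_*\le\sqrt r\,\|\cdot\|$. The Schmidt rank of $\chi$ between group 1 and the rest is at most $Ch^{-n_1}$, with $C$ independent of $g$. Applying (5) to dyadic shells of $W_1$ gives $\|\psi\|_*\le Ch^{-n_1/2}$ and $\|(1-\Pi_R)\psi\|_*\le Ch^{-n_1/2}/R$, where $\Pi_R$ now acts on group 1. It follows that

$$\limsup_{\hbar\to0}h^{n_1/2}\|\psi-\chi\|_*\le CR^{n_1/2}\sqrt\varepsilon+C/R.$$

This is arbitrarily small if we take $R$ large and then $\varepsilon$ small. By (10), so is the difference between $h^{n_1}\|\rho_{12}^\Gamma\|_1$ and (23). Finally, $\sqrt g\to\sqrt f$ in $L^2$ on a fixed box, so the right side of (23) tends to the integral in (21).

(b) Put $X=\rho_{12}-\varrho[1]$, and take $2<\alpha<\alpha_*$. Lemma 2 gives $f\in L^\alpha$. The map $f\mapsto\int f\,|z\rangle\langle z|\,dz$ has norm at most 1 from $L^1$ to the trace class, and at most $h^d$ from $L^\infty$ to the bounded operators. By interpolation and the definition of $\alpha_*$, we get $\|X\|_\alpha\le Ch^{d(1-1/\alpha)}$. The powers of $h$ in (11) then cancel.

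Each $\|\Pi^{(l)}X\|_1$ tends to zero by Theorem 1. It is also at most $C_k2^{-kl}$, because all moments of $W_{12}$ are bounded in both states. Hence $\|X^\Gamma\|_1\to0$. The state $\varrho[1]$ is a mixture of product states, so $\|\varrho[1]^\Gamma\|_1=1$, and the claim follows.

(c) Take $2<\alpha<\alpha_*$. The states $\rho_{12}$ and $\rho_3$ have the same nonzero spectrum, so $\|\rho_{12}\|_\alpha\le Ch^{n_3(1-1/\alpha)}$. Equation (11) gives the upper bound $\|\rho_{12}^\Gamma\|_1\le Ch^{(n_3-d)/2}$.

For the lower bound, move the two points slightly off the caustic while keeping their $z_3$ equal. This is possible because both are regular. Take small bump functions $v,v'\ge0$ at these points, with branches $\chi,\chi'$, and put $Z=\operatorname{Tr}_3|\chi\rangle\langle\chi'|$.

The kernel $Z^\Gamma(x,x')$ is an integral over $y\in\mathbb R^{n_3}$ with phase

$$\Psi=\Phi(x_1',x_2,y)-\Phi'(x_1,x_2',y).$$

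The hypothesis on (22) says that $\partial(\partial_x\Psi,\partial_y\Psi)/\partial(x',y)$ is invertible. This is the condition under which $h^{-(d+n_3)/2}Z^\Gamma$ quantizes a local canonical map and is uniformly bounded [18]. Thus $\|Z^\Gamma\|_\infty\le Ch^{N/2}$.

On the other hand,

$$\operatorname{Tr}\rho_{12}^\Gamma Z^\Gamma=\operatorname{Tr}\rho_{12}Z=\operatorname{Tr}\big[(\operatorname{Tr}_{12}|\psi\rangle\langle\chi'|)(\operatorname{Tr}_{12}|\chi\rangle\langle\psi|)\big].$$

By (16), the two factors differ from $\varrho[v']$ and $\varrho[v]$ by $o(1)$ in trace norm. All four operators are $O(h^{n_3(1-1/\alpha)})$ in the $\alpha$ norm, by Hölder's inequality, (7), and the boundedness of $f_v$ and $f_{v'}$. By (12), the differences are $o(h^{n_3/2})$ in the Hilbert-Schmidt norm. Therefore

$$\operatorname{Tr}\rho_{12}Z=h^{n_3}\Big(\int f_vf_{v'}\,dz_3+o(1)\Big).$$

The integral is positive, since both densities are continuous and positive at the common value of $z_3$. Dividing by $\|Z^\Gamma\|_\infty$ gives $\|\rho_{12}^\Gamma\|_1\ge ch^{(n_3-d)/2}$. ∎

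## V. Examples

We now verify the hypotheses in concrete systems. Subsection A treats nonlinear chains. Subsections B and C treat the excited states of systems whose ground states were studied in Ref. [1].

### A. Nonlinear chains

Consider

$$H=\sum_{a=1}^N\left[\frac{p_a^2}2+U_a(q_a)\right]+\sum_{a=1}^{N-1}V_a(q_{a+1}-q_a),\tag{24}$$

with analytic potentials and $V_a''>0$. Integrable cases include inhomogeneous harmonic chains and the Toda chain between exponential walls [21], whose potential is $e^{-q_1}+\sum_ae^{q_a-q_{a+1}}+e^{q_N}$.

**Proposition 1.** *For every analytic invariant Lagrangian torus of (24) and every $n<N/2$, the block $A=\{1,\dots,n\}$ satisfies (D).*

*Proof.* We first determine the rank of the projections. Order the coordinates as $(y_1,y_2,y_3,\dots)=(q_1,p_1,q_2,\dots)$. For $k<2N$, Hamilton's equations have the form $\dot y_k=G_k(y_1,\dots,y_{k+1})$, with $\partial G_k/\partial y_{k+1}>0$.

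Let $k$ be the largest integer such that $dy_1,\dots,dy_k$ are independent somewhere on $\Lambda$. Near such a point, $y_{k+1}$ is a function of $y_1,\dots,y_k$. Since $\Lambda$ is invariant, the time derivative of any function of these $k$ coordinates is again a function of them. The equations of motion then show that $y_{k+2},y_{k+3},\dots$ are also such functions. Hence $k=N$. In particular, (R) holds, and $(z_A,q_{n+1})$ has rank $2n+1$ almost everywhere.

Suppose now that (D) fails. The nonregular points are a null set, so their image under $z_B$ has zero $N$-dimensional measure. By a countable covering, there are two disjoint regular patches whose images are analytic $N$-dimensional submanifolds that meet in positive measure. By analyticity these images share an open piece. We obtain a diffeomorphism $\gamma$ between disjoint open subsets of $\Lambda$ with $z_B\circ\gamma=z_B$.

By (18), which holds for any bipartition, $\gamma$ preserves $z_A^*\omega_A$. At regular points the kernel of this form is $\ker dz_A$. Thus, locally, $z_A\circ\gamma=\kappa\circ z_A$, where $\kappa$ is a canonical map of $A$ alone.

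Write $H=H_A+V_n(q_{n+1}-q_n)+H_B$. Since $H$ is constant on $\Lambda$,

$$H_A\circ\kappa+V_n(q_{n+1}-q_n\circ\kappa)=H_A+V_n(q_{n+1}-q_n).$$

By the rank statement, this holds on an open set of the variables $(z_A,q_{n+1})$. Differentiating in $q_{n+1}$ and using $V_n''>0$ gives $q_n\circ\kappa=q_n$, and then $H_A\circ\kappa=H_A$.

A canonical map that preserves these two functions preserves their iterated Poisson brackets. These determine $p_n,q_{n-1},p_{n-1},\dots,p_1$ in turn. So $\kappa$ is the identity, and hence so is $\gamma$. This contradicts the disjointness of its domain and range. ∎

Thus every torus state of such a chain obeys

$$S=n\ln\frac1{2\pi\hbar}-\int f\ln f\,dz+o(1),\qquad n<N/2,$$

at any coupling strength and with no genericity assumption. Equation (21) also applies whenever groups 1 and 3 together form such a block.

### B. Harmonic systems and the circular lattice

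Take any positive-definite quadratic Hamiltonian, with all $I_k>0$. Use normal-mode coordinates in which the orbits are circles. A vector $\eta$ in the phase space of $A$ has a component $\eta_k\in\mathbb R^2$ in each mode. We call a set of $n$ modes *spanning* if the components in those modes determine $\eta$.

**Proposition 2.** *If there are three disjoint spanning sets, then (D) holds and the Fock states have $\alpha_*\ge4$. If there are four, then $\alpha_*=\infty$.*

*Proof.* Two points of $\Lambda$ with the same $z_B$ differ by some $\eta\ne0$ in the phase space of $A$. Let $\mathcal Z$ be the set of modes with $\eta_k=0$. The vectors that vanish in these modes form a space of some dimension $e\ge1$. Each spanning set has at least $e/2$ modes outside $\mathcal Z$, so at least $3e/2$ modes lie outside $\mathcal Z$.

In each of those modes, the nonzero chord $\eta_k$ fixes the angle up to two choices. More than $e$ angles are thus confined to a semialgebraic set of dimension at most $e$, which is null. There are finitely many sets $\mathcal Z$, so (D) holds.

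The characteristic function of $\rho_A$ is

$$\Xi(\eta)=\prod_k\mathcal L_{m_k}(\hbar|\eta_k|^2/2),\qquad \mathcal L_m(x)=e^{-x/2}L_m(x).$$

With $\nu=4m+2$, the standard Laguerre bounds [22] are

$$|\mathcal L_m(x)|\le C\begin{cases}(1+\nu x)^{-1/4},&0\le x\le\nu/2,\\ \nu^{-1/4}(\nu^{1/3}+|x-\nu|)^{-1/4},&\nu/2\le x\le3\nu/2,\\ e^{-cx},&x\ge3\nu/2.\end{cases}$$

They give $\int_0^\infty|\mathcal L_m|^s\,dx\le C/\nu$ for $s>4$. Since $\hbar m_k\to I_k>0$, each factor of $\Xi$ is uniformly bounded in $L^s(d^2\eta_k)$.

Suppose that there are $r$ disjoint spanning sets. Bound the remaining factors by 1 and apply Hölder's inequality to the $r$ products. This shows that $\|\Xi\|_{L^p}\le C$ whenever $rp>4$.

Weyl quantization satisfies $\|\rho_A\|_\infty\le Ch^n\|\Xi\|_{L^1}$ and $\|\rho_A\|_2=Ch^{n/2}\|\Xi\|_{L^2}$. Interpolation gives

$$\|\rho_A\|_\alpha\le Ch^{n(1-1/\alpha)}\|\Xi\|_{L^p},\qquad \frac1p+\frac1\alpha=1,\quad\alpha\ge2.$$

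The condition $rp>4$ allows every $\alpha<4$ when $r=3$, and every finite $\alpha$ when $r=4$. ∎

For the circular lattice of Ref. [1], let $A$ consist of an even number $n$ of consecutive sites. The modes include $\lfloor(N-1)/2\rfloor$ degenerate pairs with opposite wave numbers. Any $n/2$ pairs form a spanning set, because a polynomial of degree less than $n$ is determined by its values at $n$ roots of unity. Hence, for $N\ge4n+1$, the analogs (15) reproduce the purities and entropies of every order $\alpha>0$.

One configuration in Ref. [1] has two adjacent groups of ten oscillators, with a positive ground-state negativity that does not depend on $\hbar$. For $N\ge61$ there are three disjoint spanning sets for these twenty sites. Theorem 3(b) then shows that the negativity tends to zero in the highly excited states, although the entropy of each group diverges.

Theorem 3(c) is also realized by harmonic systems. Let $N$ be even, $n_1,n_2\le N/2$, and $1\le n_3\le N/3$. Let $q=MQ$ and $p=MP$, where $M$ is orthogonal and $(Q,P)$ are the normal modes. The tangent planes of $\Lambda$ are

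$$\delta p=\Sigma\,\delta q,\qquad \Sigma=M\operatorname{diag}(t_k)M^\intercal,\qquad t_k=-\omega_k\tan\varphi_k.$$

Every symmetric $\Sigma$ arises from some $M$ and $t$. Choose the adjacency matrix of a perfect matching with $N/2-n_3$ pairs between groups 1 and 2, and similarly for the other two pairs of groups. The corresponding point is regular for $A=3$.

At $\varphi'=\varphi$, a null vector of the differential of (22) consists of one tangent vector supported on the 1–3 pairs and another supported on the 2–3 pairs. Their components in group 3 must agree, so both vanish. The Jacobian is therefore nonzero.

Regularity and this Jacobian condition amount to the nonvanishing of polynomials in $(M,t)$, so they can be met for almost every $M$. For almost every $M$, any $n_3$ modes are also spanning. Hence Theorem 3(c) applies for almost every $M$.

### C. Two linearly coupled oscillators

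Let the normal frequencies be $\omega_1,\omega_2$ and the mixing angle be $\beta$. With

$$Z_k(\varphi_k)=\big(\sqrt{2I_k/\omega_k}\,\sin\varphi_k,\ \sqrt{2I_k\omega_k}\,\cos\varphi_k\big),$$

the projections are $z_A=Z_1\cos\beta+Z_2\sin\beta$ and $z_B=-Z_1\sin\beta+Z_2\cos\beta$.

**Proposition 3.** *Fix the frequencies and the actions $I_1,I_2>0$. Conditions (R) and (T) hold for all sufficiently small $\beta\ne0$. As $\beta\to0$,*

$$\lim_{\hbar\to0}(S+\ln\hbar)=\ln\frac{\pi|\beta|(\omega_1+\omega_2)\sqrt{I_1I_2}}{\sqrt{\omega_1\omega_2}}-1+o(1).\tag{25}$$

*Proof.* Put $b=|\sin\beta\cos\beta|$. Then $w=w_0/b$, where $w_0=1/(4\pi^2|j|)$ and

$$j=\det(Z_1',Z_2')=2\sqrt{\frac{I_1I_2}{\omega_1\omega_2}}\,(\omega_1\sin\varphi_1\cos\varphi_2-\omega_2\cos\varphi_1\sin\varphi_2).$$

The zeros of $j$ are simple, and (R) holds.

We first identify the graph. Use linear coordinates in which $Z_1$ traces the unit circle. Put $\tau=\tan\beta$ and $\zeta=z_A/\cos\beta$. The preimages of $z_A$ solve $|\zeta-\tau Z_2|=1$, so they form a level set of

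$$G(\varphi_2)=\zeta\cdot Z_2-\frac\tau2|Z_2|^2.$$

For small $\tau$, this is a small perturbation of a nonzero sinusoid. It has exactly two critical points, both nondegenerate. Exchanging the two points of each level set defines an involution $s_A$ of the torus. By the Morse lemma with parameters, $s_A$ is analytic in $(\varphi,\tau)$, including at $\tau=0$.

Since $G'=Z_1\cdot Z_2'$ is a constant multiple of $j$, the fixed set of $s_A$ is $\{j=0\}$. At $\tau=0$ the involution fixes $\varphi_1$ and reflects a sinusoid, so $j\circ s_A=-j$. The same construction gives an involution $s_B$ for $z_B$.

Every vertex that meets an edge therefore has degree two, and cycles correspond to periodic points of $s_As_B$. On $\{j=0\}$, the differentials of $s_A$ and $s_B$ are reflections with the same fixed line. Their $-1$ eigenspaces are $\ker dz_A$ and $\ker dz_B$, which differ because $\Lambda$ is embedded. Their product is thus a nontrivial shear, and no positive power of $s_As_B$ is the identity. By analyticity the periodic points form a null set, which proves (T).

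Next we let $\beta\to0$. The ratios $(j\circ s_A)/j$ and $(j\circ s_B)/j$ are analytic and tend uniformly to $-1$. Almost every component of the graph is therefore an infinite path on which neighboring weights become equal.

Rescale the spectrum as $\tilde\lambda(s)=b\lambda^{\rm cl}(bs)$, and let $\tilde\lambda_\delta$ be its version with cutoff $|j|\ge\delta$. In (19), integrate over the first edge of the walk, using $dz=d^2\varphi/(4\pi^2w)$. A path has $\frac12\binom{2k}k$ closed walks of length $2k$ with a given first step. Hence

$$\int\tilde\lambda_\delta^k\,ds\to\frac12\binom{2k}k\big\langle\mathbf 1_{|j|\ge\delta}\,w_0^{k-1}\big\rangle_{\rm cl}=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\left\langle\frac{\mathbf 1_{|j|\ge\delta}}{2w_0}\,(4w_0\cos^2\vartheta)^k\right\rangle_{\rm cl}.$$

Uniformly in $\beta$, we have $\tilde\lambda_\delta\le C/\delta$, and (20) gives $\|\tilde\lambda-\tilde\lambda_\delta\|_{L^1}\le C\sqrt\delta$. So $\tilde\lambda$ converges in $L^1$, and $\int(\tilde\lambda-t)_+\,ds\le Ct^{-1/2}$. Its support is uniformly bounded, since $z_A(\Lambda)$ has area $O(b)$. These bounds make $\tilde\lambda\ln\tilde\lambda$ uniformly integrable, and so

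$$-\int\tilde\lambda\ln\tilde\lambda\,ds\to-\langle\ln w_0\rangle_{\rm cl}-\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,2\cos^2\vartheta\,\ln(4\cos^2\vartheta).$$

The last integral equals 1. Averaging first over $\varphi_2$ and then over $\varphi_1$ gives

$$\langle\ln|j|\rangle_{\rm cl}=\ln\frac{(\omega_1+\omega_2)\sqrt{I_1I_2}}{2\sqrt{\omega_1\omega_2}}.$$

Since $S^{\rm cl}=\ln(b/h)-\int\tilde\lambda\ln\tilde\lambda\,ds$, Theorem 2 yields (25). ∎

Three comments follow. First, $f(z_A)=w+w\circ s_A$, which is asymptotic to $2w$. The marginal formula (15) would therefore overestimate the entropy by $1-\ln2$ at weak coupling, so the graph is needed. The same constant is familiar from the position entropy of one-dimensional WKB states [23].

Second, for $\omega_1\ll\omega_2$ the logarithm in (25) reduces to the expression of Ref. [4]. When $\hbar\to0$ is taken at fixed small coupling, the entropy is smaller than that expression by 1.

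Third, some restriction on $\alpha$ in (14) is unavoidable. Here $\int f^2\,dz\ge\langle w\rangle_{\rm cl}=\infty$. The reduced Wigner function converges weakly to $f$, so its $L^2$ norm diverges and $\mu_2/h\to\infty$.

## VI. Conclusions

We have extended the classical description of purities, entropies, and logarithmic negativity from Gaussian states to highly excited eigenstates of integrable systems. The marginal density of the torus replaces the covariance matrix for unequal subsystems, and a weighted graph replaces it for equal halves. In both cases the classical object determines the whole limiting entanglement spectrum and the constant term of the entropy.

Unlike the Gaussian identities of Ref. [1], these results are asymptotic, and we have given no rate of convergence. In general they cover the orders $0<\alpha<\alpha_*$, with $\alpha_*>1$. We have reached every order, and verified the hypothesis $\alpha_*>2$ of Theorem 3(b) and (c), only for the harmonic systems of Sec. V B. Condition (T) has been verified only for two weakly coupled oscillators. Graphs with cycles, singular tori, and the constant term in Theorem 3(c) remain open.
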